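\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{comment}[theorem]{Comment}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{notation}{Notation}

\newcommand{\ediv}{\mathrel{\|}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\allowdisplaybreaks

\begin{document}

\begin{center}
\textbf{\large On the factorization of \boldmath $\Phi_{n}(x)+\Phi_{m}(x)$ \unboldmath} \\[4pt]
\textbf{\large and Nicol's conjecture for unequal degrees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
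\end{center}

\smallskip
\begin{abstract}
Charles Nicol conjectured that, for integers $n,m>1$, the sum of cyclotomic polynomials $\Phi_{n}(x)+\Phi_{m}(x)$ has at most one non-cyclotomic irreducible factor over the rationals, counted with multiplicity. We prove this for every pair with $\phi(n)\ne\phi(m)$. For the pairs with $\phi(n)=\phi(m)$, where the conjecture remains open, we prove that every irreducible factor is reciprocal. The finitely many sums of degree at most $120$ are covered by a computation of Filaseta, Martirosyan and Swan.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification: Primary 11R09; Secondary 11C08, 11R18, 12E05}
\blfootnote{Keywords: cyclotomic polynomial, irreducibility, non-reciprocal factor, cyclotomic field}

\section{Introduction}

For $w(x)\in\Z[x]$ with $w(0)\ne0$, we write $\widetilde w(x)=x^{\deg w}w(1/x)$, and we call $w(x)$ \textit{reciprocal} if $\widetilde w(x)=\pm w(x)$. What is left of $w(x)$ after its cyclotomic factors are divided out is its \textit{non-cyclotomic part}. Dividing out instead the irreducible reciprocal factors with positive leading coefficient leaves its \textit{non-reciprocal part}. For instance, both parts of
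\[
\Phi_{10}(x)+\Phi_{2}(x)=(x^{2}+x+1)(x^{2}-2x+2)
\]
equal $x^{2}-2x+2$. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $n$ and $m$ be integers greater than $1$ with $\phi(n)\ne\phi(m)$. Then the non-cyclotomic part of $\Phi_{n}(x)+\Phi_{m}(x)$ is irreducible.
\end{theorem}

This settles, whenever the two summands have different degrees, a conjecture made in 2000.

\begin{conjecture}[Nicol \cite{nicol}]\label{nicolconj}
For all integers $n,m>1$, the non-cyclotomic part of $\Phi_{n}(x)+\Phi_{m}(x)$ is irreducible over $\Q$ or equal to $2$.
\end{conjecture}

Borisov treated the case of two distinct primes $n$ and $m$ (see \cite{nicol}). The closest earlier work is that of Filaseta, Martirosyan and Swan \cite{fms}. They prove that the non-reciprocal part of $x^{d_{r}}+\cdots+x^{d_{1}}+p$ is irreducible when $p$ is prime and $d_{r}>\cdots>d_{1}>0$. They then look for multiples of $\Phi_{n}(\pm x)+\Phi_{m}(\pm x)$ of this shape. In this way they obtain Conjecture~\ref{nicolconj} for $(n,m)=(\ell^{t}p,\ell^{t}q)$ with primes $p>q>\ell$. They also obtain it for almost all coprime odd squarefree $n,m\le Z$ with prescribed numbers of prime factors, provided these numbers have the same parity and are $o(\sqrt{\log\log Z}\,)$. A multiple of the required shape can exist only if $\phi(n)\ne\phi(m)$, since otherwise the sum has leading coefficient $2$. Theorem~\ref{mainthm} therefore contains every case of the conjecture that their theorem can give, and it needs no condition on the prime factors of $n$ and $m$.

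For equal degrees we do not prove the conjecture, but we obtain the following.

\begin{theorem}\label{equalthm}
Let $n$ and $m$ be integers greater than $1$ with $\phi(n)=\phi(m)$. Then every irreducible factor of $\Phi_{n}(x)+\Phi_{m}(x)$ is reciprocal.
\end{theorem}

Together, the two theorems show that the non-reciprocal part of $\Phi_{n}(x)+\Phi_{m}(x)$ is $1$ or irreducible for \textit{all} $n,m>1$. Both are proved by induction on the degree. For degrees at most $120$ we quote the verification of Conjecture~\ref{nicolconj} for $2\le n,m\le500$ reported in \cite[Section~1]{fms}. No other machine computation is used.

The case where $n=p$ is a prime and $\phi(m)<p-1$ shows the starting idea. Let $\zeta=e^{2\pi i/p}$, and let $w(x)$ be a factor of $\Phi_{p}(x)+\Phi_{m}(x)$ in $\Z[x]$ of degree at most $(p-1)/2$. The number $w(\zeta)$ divides the unit $\Phi_{m}(\zeta)$. By Kronecker's theorem, $\widetilde w(\zeta)/w(\zeta)$ is a root of unity. It is congruent to $1$ modulo $1-\zeta$, so $\widetilde w(x)\equiv x^{a}w(x)\pmod{x^{p}-1}$ for some $a$. Hence
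\[
w(x)\,\widetilde w(\zeta x)-\zeta^{a}w(\zeta x)\,\widetilde w(x)
\]
has $p$ roots and degree less than $p$, and it must vanish. Multiplication by $\zeta$ then permutes the poles of $\widetilde w/w$. There are fewer than $p$ poles, so there are none, and $w(x)$ is reciprocal. This leaves room for only one irreducible non-reciprocal factor. For composite $n$ the same count produces too few roots, and most of our work goes into making up the difference.

Several ingredients come from earlier work. Passing from a product $uv$ to $u\widetilde v$ is Ljunggren's device \cite{ljunggren}, which is also the basis of \cite{fms}. Comparing a unit with its complex conjugate in order to prove irreducibility goes back to Seres \cite{seres} and Gy\H ory \cite{gyory}. Intersecting a curve with a translate of itself is a standard way to count its torsion points (see Beukers and Smyth \cite{beukerssmyth}). In Lemma~\ref{casselslem} we use a mean square argument of Cassels \cite{cassels}.

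\begin{notation}
We put $\zeta_{r}=e^{2\pi i/r}$. From Lemma~\ref{nondeglem} on, $n$ and $m$ are distinct integers greater than $1$ with $\phi(n)\ge\phi(m)$, and
\[
A=\Phi_{n},\quad C=\Phi_{m},\quad F=A+C,\quad N=\phi(n),\quad M=\phi(m),\quad k=N-M.
\]
Thus $\widetilde F=A+x^{k}C$. Given a prime $p\mid n$, we set $\omega=\zeta_{p}$ and
\[
f=\begin{cases}\Phi_{n/p}&\text{if } p\ediv n,\\ 1&\text{if } p^{2}\mid n,\end{cases}
\qquad \nu=\deg f,\qquad X=fA=\Phi_{n/p}(x^{p}).
\]
Given a prime $q\mid m$, we set $\eta=\zeta_{q}$ and define $g$, $\mu=\deg g$ and $Y=gC=\Phi_{m/q}(x^{q})$ in the same way. Congruences modulo a polynomial are taken among rational functions whose denominators are prime to it.
\end{notation}

Section~\ref{sec:prelim} gives a lower bound for the degree of a non-reciprocal factor. In Section~\ref{sec:adm}, we attach a divisibility condition to a factorization of $F$ and show that it leads to a factorization of the irreducible trinomial $x^{2k}+6x^{k}+1$. Section~\ref{sec:div} gives criteria that force this condition. We prove Theorem~\ref{mainthm} in Section~\ref{sec:main} and Theorem~\ref{equalthm} in Section~\ref{sec:equal}. Section~\ref{sec:end} describes what remains open.

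\section{Preliminaries on non-reciprocal factors}\label{sec:prelim}

We first record two classical results. For (i) see \cite{apostol}, and for Capelli's theorem (ii) see \cite[Section~2.1]{schinzel}.

\begin{lemma}\label{classicallem}
\begin{enumerate}[label=(\roman*)]
\item
Let $r>s>1$. The resultant of $\Phi_{r}$ and $\Phi_{s}$ is $\pm\ell^{\phi(s)}$ if $r/s$ is a power of a prime $\ell$, and it is $\pm1$ otherwise.
\item
Let $h\in\Q[x]$ be irreducible with a root $\alpha$, let $K=\Q(\alpha)$, and let $d\ge1$. Then $h(x^{d})$ is irreducible unless $\alpha$ is an $\ell$th power in $K$ for some prime $\ell\mid d$, or $4\mid d$ and $-\alpha/4$ is a fourth power in $K$.
\end{enumerate}
\end{lemma}

When $r/s$ is a power of $\ell$, we will also use the elementary congruence $\Phi_{r}\equiv\Phi_{s}^{\phi(r)/\phi(s)}\pmod{\ell}$.

\begin{lemma}\label{smalllem}
Conjecture~\ref{nicolconj} holds if $\phi(n)\le120$ and $\phi(m)\le120$.
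\end{lemma}

\begin{proof}
By the computation in \cite{fms}, it is enough to show that $\phi(r)\le120$ implies $r\le500$. Such an $r$ has at most four distinct prime factors. If these are $2$, $3$, $5$ and $7$, then $\phi(r)=8r/35$ and $r\in\{210,420\}$. Otherwise $\phi(r)\ge8r/33$, and $r\le495$.
\end{proof}

For $w\in\Z[x]$ with $w(0)\ne0$, define
\[
B_{w}(x)=\widetilde w(x)/w(x).
\]
All conjugates of $B_{w}(\zeta_{r})$ have absolute value $1$. If this number is a unit, in particular if $w(\zeta_{r})$ is a unit, then Kronecker's theorem shows that it is a root of unity, and so it equals $\pm\zeta_{r}^{a}$ for some $a$.

We call $w_{0}=w/\gcd(w,\widetilde w)$ the \textit{reduced part} of $w$. It is prime to $\widetilde w_{0}$, so none of its roots is a root of unity. Also $B_{w_{0}}=\pm B_{w}$, and $w_{0}$ is non-constant if $w$ is non-reciprocal. For a prime $p$, we say that $w$ is \textit{$p$-degenerate} if $B_{w}(\zeta_{p}x)/B_{w}(x)$ is constant. In that case the poles of $B_{w}$, with their multiplicities, are invariant under multiplication by $\zeta_{p}$, and therefore $w_{0}$ is a polynomial in $x^{p}$. If $w$ is not $p$-degenerate, then for every integer $a$ the polynomial
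\begin{equation}\label{Hdef}
H(w,p,a)=w(x)\,\widetilde w(\zeta_{p}x)-\zeta_{p}^{a}\,w(\zeta_{p}x)\,\widetilde w(x)
\end{equation}
is non-zero. Its degree is at most $2\deg w$.

\begin{lemma}\label{degreelem}
If $w$ is non-reciprocal and $B_{w}(\zeta_{r})$ is a root of unity, then $\deg w\ge3\phi(r)/8$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r\mid6$, then $\deg w\ge1$ suffices. Otherwise $r$ has a prime factor $p$ with $p\ge5$ or $p^{2}\mid r$. There are an integer $a$ and a sign such that $B_{w}(\zeta)=\pm\zeta^{a}$ for every primitive $r$th root of unity $\zeta$. Hence $H(w,p,a)$ vanishes at each $\zeta$ for which both $\zeta$ and $\zeta_{p}\zeta$ are primitive. The number of these is $\phi(r)$ if $p^{2}\mid r$ and $\phi(r)(p-2)/(p-1)$ otherwise, so it is at least $3\phi(r)/4$. This proves the bound unless $w$ is $p$-degenerate. In that case the reduced part of $w$ is $w_{1}(x^{p})$, where $w_{1}$ is non-reciprocal and $B_{w_{1}}(\zeta_{r/p})$ is a root of unity. By induction, $\deg w\ge3p\,\phi(r/p)/8\ge3\phi(r)/8$.
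\end{proof}

\begin{comment}
The constant $3/8$ cannot be improved, since $w=x^{3}-x-1$ satisfies $x^{6}w-\widetilde w=(x-1)\Phi_{30}(x)$.
\end{comment}

\begin{lemma}\label{nondeglem}
Let $p$ be a prime factor of $n$ with $p^{2}\nmid\gcd(n,m)$, and suppose that $p\ge7$ or $p^{2}\mid n$. Let $w$ be a non-reciprocal factor of $F$ for which $B_{w}(\zeta_{n})$ and $B_{w}(\zeta_{m})$ are roots of unity. Then $w$ is not $p$-degenerate.
\end{lemma}

\begin{proof}
Assume otherwise, and replace $w$ by its reduced part $w_{1}(x^{p})$. Put $D=\deg w$, $m'=m/\gcd(m,p)$ and $M'=\phi(m')$. The numbers $\zeta_{n}^{p}$ and $\zeta_{m}^{p}$ have orders $n/p$ and $m'$, so Lemma~\ref{degreelem} applied to $w_{1}$ gives
\begin{equation}\label{Dlower}
D\ge\frac{3p}{8}\max\{\nu,M'\}.
\end{equation}
Set $\psi=fC$ if $p\nmid m$. If $p\mid m$, take $q=p$ and set $\psi=f/g$. Then $C/A$ equals $\psi/X$ or $\psi Y/X$, respectively. The function $\psi$ is non-constant, and its zeros and poles in $\mathbb C$ are roots of unity of order prime to $p$. Hence $\psi(\omega x)\ne\psi(x)$.

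The congruence $C/A\equiv-1\pmod{w}$ remains true when $x$ is replaced by $\omega x$. So $w$ divides the numerator of $\psi(\omega x)-\psi(x)$, and $D\le\nu+M'$. This contradicts \eqref{Dlower} if $p\ge7$, and also if $p\ge3$ and $\nu=0$.

It remains to consider $p=2$ and $\nu=0$. Here $w$ divides the non-zero polynomial $h(x)=\Phi_{m'}(x)-\Phi_{m'}(-x)$. Since $M'\ge D\ge2$, the number $M'$ is even and $x^{M'}h(1/x)=h(x)$. Thus $\widetilde w$ also divides $h$, and $2D\le M'$. This again contradicts \eqref{Dlower}.
\end{proof}

\section{Admissible primes and the trinomial \boldmath $x^{2k}+6x^{k}+1$}\label{sec:adm}

In this section and the next, we fix a factorization $F=uv$ in $\Z[x]$. Since $B_{u}B_{v}=(A+x^{k}C)/(A+C)$, we have
\begin{equation}\label{BuBv}
B_{u}(\zeta_{n})B_{v}(\zeta_{n})=\zeta_{n}^{k}
\qquad\text{and}\qquad
B_{u}(\zeta_{m})B_{v}(\zeta_{m})=1.
\end{equation}
For $r\in\{n,m\}$, we call a prime $p\mid r$ \textit{admissible for $r$} if $\zeta_{r}^{-a}B_{v}(\zeta_{r})\in\Q(\zeta_{r}^{p})$ for some integer $a\ge0$. If $B_{v}(\zeta_{r})$ is a root of unity, then every prime factor of $r$ is admissible for $r$.

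Let $p$ be admissible for $n$. Choose $\Theta\in\Q[x]$ so that $\beta(x)=x^{a}\Theta(x^{p})$ agrees with $B_{v}$ at $\zeta_{n}$, and hence at every root of $A$. Put $\gamma(x)=x^{k}\beta(1/x)$. Each root of $X$ is a power of $\omega$ times a root of $A$, and $\beta(\omega x)=\omega^{a}\beta(x)$. Therefore $|\beta|=1$ at all roots of $X$, and
\begin{equation}\label{betagamma}
\beta\gamma\equiv x^{k}\pmod{X}.
\end{equation}
By \eqref{BuBv}, there are $S,T\in\Q[x,x^{-1}]$ with
\begin{equation}\label{STdef}
\widetilde v-\beta v=AS
\qquad\text{and}\qquad
\widetilde u-\gamma u=AT.
\end{equation}
The divisibility condition mentioned in the introduction is $f\mid ST$. It holds trivially when $p^{2}\mid n$, since then $f=1$.

\begin{lemma}\label{trinomiallem}
Suppose that $k>0$ and that $u$ and $v$ are monic with $u(0)=2$ and $v(0)=1$. If $p$ is admissible for $n$ and $f\mid ST$, then $u$ or $v$ is $p$-degenerate.
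\end{lemma}

\begin{proof}
Assume that neither is $p$-degenerate. Since $f$ is $1$ or irreducible, it divides $S$ or $T$. Put $(f_{u},f_{v})=(f,1)$ if $f\mid S$, and $(f_{u},f_{v})=(1,f)$ otherwise. By \eqref{betagamma} and \eqref{STdef},
\[
f_{v}\widetilde v\equiv\beta f_{v}v
\qquad\text{and}\qquad
x^{k}f_{u}u\equiv\beta f_{u}\widetilde u\pmod{X}.
\]
Let $a'=k-a$. For $j$ modulo $p$, define the vectors
\begin{align*}
\bv_{j}&=f_{v}(\omega^{j}x)\,\big(v(\omega^{j}x),\ \omega^{-aj}\,\widetilde v(\omega^{j}x)\big),\\
\bu_{j}&=f_{u}(\omega^{j}x)\,\big(\widetilde u(\omega^{j}x),\ \omega^{a'j}x^{k}u(\omega^{j}x)\big).
\end{align*}
As $X(\omega x)=X(x)$, each of them is a multiple of $(1,\beta)$ modulo $X$. So the determinant $[\,\cdot\,,\cdot\,]$ of any two of them is divisible by $X$.

The polynomials $[\bv_{i},\bv_{j}]$ and $x^{-k}[\bu_{i},\bu_{j}]$ have degrees at most $2\deg(f_{v}v)$ and $2\deg(f_{u}u)$, respectively. By our assumption, both are non-zero for $(i,j)=(0,1)$, so both bounds are at least $\deg X$. The two bounds add up to $2\deg X$, so each equals $\deg X$. Comparing constant terms, and writing $\varepsilon=X(0)=\pm1$, we find
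\begin{equation}\label{dets}
[\bv_{i},\bv_{j}]=\varepsilon\,(\omega^{-aj}-\omega^{-ai})X,
\qquad
[\bu_{i},\bu_{j}]=2\varepsilon\,(\omega^{a'j}-\omega^{a'i})x^{k}X.
\end{equation}
In particular, $p\nmid aa'$.

Express $\bv_{j}$ in terms of $\bv_{0},\bv_{1}$ and $\bu_{j}$ in terms of $\bu_{0},\bu_{1}$ by Cramer's rule. From \eqref{dets} we obtain
\[
\bv_{j}=\bv+\omega^{-aj}\bv^{*}
\qquad\text{and}\qquad
\bu_{j}=\bu+\omega^{a'j}\bu^{*},
\]
where $\bv,\bv^{*},\bu,\bu^{*}$ do not depend on $j$. We have $p\bv=\sum_{j}\bv_{j}$ and $p\bv^{*}=\sum_{j}\omega^{aj}\bv_{j}$, and similarly for $\bu$ and $\bu^{*}$. So these four vectors lie in $\Q[x]^{2}$, and
\[
c_{1}=\frac{[\bu,\bv^{*}]}{X},\qquad
c_{2}=\frac{[\bu,\bv]}{X},\qquad
c_{3}=\frac{[\bu^{*},\bv^{*}]}{X},\qquad
c_{4}=\frac{[\bu^{*},\bv]}{X}
\]
are polynomials in $\Q[x]$ of degree at most $k$. By \eqref{dets}, $[\bv,\bv^{*}]=\varepsilon X$ and $[\bu,\bu^{*}]=2\varepsilon x^{k}X$. The identity $[\bu,\bv][\bu^{*},\bv^{*}]-[\bu,\bv^{*}][\bu^{*},\bv]=[\bu,\bu^{*}][\bv,\bv^{*}]$ therefore gives
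\[
c_{2}c_{3}-c_{1}c_{4}=2x^{k}.
\]

From $\widetilde F-x^{k}F=(1-x^{k})A$, we get $[\bu_{j},\bv_{j}]=\omega^{-aj}(1-\omega^{kj}x^{k})X$. In other words,
\[
c_{1}+\omega^{aj}c_{2}+\omega^{a'j}c_{3}+\omega^{kj}c_{4}=1-\omega^{kj}x^{k}
\qquad\text{for all } j.
\]
Since $p\nmid aa'$, the sets $\{a,a'\}$ and $\{0,k\}$ are disjoint modulo $p$. Linear independence of characters gives $c_{3}=-c_{2}$ and $c_{1}+c_{4}=1-x^{k}$. Hence
\[
(c_{1}-c_{4}-2c_{2})(c_{1}-c_{4}+2c_{2})=(c_{1}+c_{4})^{2}+4(c_{2}c_{3}-c_{1}c_{4})=x^{2k}+6x^{k}+1.
\]
Both factors on the left have degree at most $k$, so the trinomial is reducible over $\Q$.

On the other hand, $x^{2}+6x+1$ has the root $\alpha=-(1+\sqrt2\,)^{2}$, and $1+\sqrt2$ is the fundamental unit of $\Q(\sqrt2\,)$. Being negative, $\alpha$ is not a square in this field, and it is not an $\ell$th power for any odd prime $\ell$. As $4=(\sqrt2\,)^{4}$, the number $-\alpha/4$ is not a fourth power. By Lemma~\ref{classicallem}~(ii), the trinomial is irreducible, a contradiction.
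\end{proof}

\section{Criteria for \boldmath $f$ to divide $ST$}\label{sec:div}

We keep the notation of the last section and put $W=u\widetilde v$. Then $\deg W=N$, $\widetilde W=\widetilde uv$ and $W\widetilde W=F\widetilde F$. Multiplying the two equations in \eqref{STdef} gives
\begin{equation}\label{A2ST}
A^{2}ST=\widetilde F-\gamma W-\beta\widetilde W+\beta\gamma F.
\end{equation}
Our first criterion applies when $M$ is not too close to $N$.

\begin{lemma}\label{oneprimelem}
Suppose that $p\ediv n$, that $p$ is admissible for $n$, and that $M<(p-6)\nu$. Then $f\mid ST$.
\end{lemma}

\begin{proof}
Define
\[
P_{1}=F,\qquad P_{2}=x^{-k}\widetilde F,\qquad P_{3}=x^{-a}W,\qquad P_{4}=x^{a-k}\,\widetilde W.
\]
By \eqref{STdef}, $P_{i}\equiv\theta_{i}C\pmod A$, where $\theta_{1}=\theta_{2}=1$, $\theta_{3}=\Theta(x^{p})$ and $\theta_{4}=\Theta(x^{-p})$. Hence
\begin{equation}\label{Qdef}
Q_{i}=\frac{P_{i}-\theta_{i}C}{A}=\frac{P_{i}}{A}-\frac{\theta_{i}}{X}\,fC
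\end{equation}
is a Laurent polynomial. Let $V$ be the span of $fC,Q_{1},\ldots,Q_{4}$ over the field $\mathbb C(x^{p})$. Since $\theta_{i}/X$ lies in this field, $V$ contains each $P_{i}/A$. By \eqref{A2ST}, it also contains $R=x^{-k}AST$.

Choose a basis $h_{1},\ldots,h_{r}$ of $V$ consisting of $fC$ and some of the $Q_{i}$, so that $r\le5$. The maps $x\mapsto\omega^{j}x$ form the Galois group of $\mathbb C(x)$ over $\mathbb C(x^{p})$. Hence there is a set $J$ of $r$ residues modulo $p$ for which
\[
\Delta(x)=\det\big(h_{i}(\omega^{j}x)\big)_{j\in J,\ 1\le i\le r}
\]
is a non-zero Laurent polynomial. By \eqref{Qdef}, $\Delta$ does not change if each $Q_{i}$ in the basis is replaced by $P_{i}/A$. Each $P_{i}/A$ is a power of $x$ times a rational function that is finite at $0$ and at $\infty$. It follows that $\Delta$ is a power of $x$ times a polynomial of degree at most $\deg(fC)=M+\nu$.

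Assume $f\nmid ST$. Then $R(\xi)\ne0$ for every root $\xi$ of $f$. Fix such a $\xi$ and a residue $j_{0}\notin J$, and put $x_{0}=\omega^{-j_{0}}\xi$. For $j\in J$, the number $\omega^{j}x_{0}$ is a root of $A$, so $R(\omega^{j}x_{0})=0$. Now border the determinant $\Delta$ with a row for $j_{0}$ and a column for $R$. The new determinant vanishes identically because $R\in V$, and its value at $x_{0}$ is $\pm R(\xi)\Delta(x_{0})$. Thus $\Delta(x_{0})=0$.

As $\xi$ and $j_{0}$ vary, we obtain $(p-r)\nu\ge(p-5)\nu$ distinct non-zero roots of $\Delta$. So $(p-5)\nu\le M+\nu$, contrary to hypothesis.
\end{proof}

The second criterion applies when $M$ is not too small. It uses a prime factor of $m$ as well.

\begin{lemma}\label{twoprimelem}
Suppose that $p\ediv n$, that $p$ is admissible for $n$, and that $q$ is admissible for $m$. Then $f\mid ST$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
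\item
We have $q=p$ and $2\nu+\mu<M$.
\item
The number $n$ is squarefree, $p\nmid m$, and $4\nu+3\mu<M$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $q$ is admissible for $m$, there are an integer $b$ and a polynomial $\delta\in\Q[x]$ such that $\delta(\eta x)=\eta^{b}\delta(x)$ and $\delta$ agrees with $B_{v}$ at the roots of $C$. As before, $|\delta|=1$ at all roots of $Y$. Since $W=B_{v}F$, the polynomial $W-\beta C-\delta A$ vanishes at the roots of $AC$. Write it as $LAC$ with $L\in\Q[x]$, and put $E=\delta+LC$. Then
\begin{equation}\label{partialfractions}
W=\beta C+EA
\qquad\text{and}\qquad
\frac{W}{AC}=\frac{\beta f}{X}+\frac{\delta g}{Y}+L.
\end{equation}

It is enough to find a root $\xi$ of $f$ with $|E(\xi)|=1$. To see this, note that $\widetilde W=\gamma C+\overline EA$, where $\overline E(x)=E(1/x)$. At $x=\xi$ we have $\beta\gamma=x^{k}$ and $E\overline E=1$, and also $AC\ne0$ because $\nu<M\le N$. So at this point $W\widetilde W=F\widetilde F$ reduces to $\beta\overline E+\gamma E=1+x^{k}$, and \eqref{A2ST} becomes
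\[
A^{2}ST=A\,(1+x^{k}-\gamma E-\beta\overline E)=0.
\]
As $f$ is irreducible, $f\mid ST$ follows.

We now apply to \eqref{partialfractions} an operator $\mathcal D$ that removes the term $\beta f/X$. For a rational function $h$, write $h_{ij}=h(\omega^{i}\eta^{j}x)$. In case (i), set
\[
\mathcal Dh=f_{10}h-\omega^{-a}fh_{10},
\qquad
\Omega=f_{10}g-\omega^{b-a}fg_{10},
\qquad s=\nu+\mu.
\]
In case (ii), set
\begin{gather*}
\mathcal Dh=f_{01}g_{11}\big(f_{10}h-\omega^{-a}fh_{10}\big)
-\eta^{-b}fg_{10}\big(f_{11}h_{01}-\omega^{-a}f_{01}h_{11}\big),\\
\Omega=f_{10}f_{01}\,g\,g_{11}-f\,f_{11}\,g_{10}g_{01},
\qquad s=2\nu+2\mu.
\end{gather*}
Replacing $x$ by $\omega x$ multiplies $\beta/X$ by $\omega^{a}$, and replacing $x$ by $\eta x$ multiplies $\delta/Y$ by $\eta^{b}$. In both cases it follows that $\mathcal D(\beta f/X)=0$ and $\mathcal D(\delta g/Y)=\delta\Omega/Y$. (For the second equation in case (ii), the terms with $h_{10}$ and $h_{11}$ cancel.) Therefore
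\begin{equation}\label{Pidef}
\Pi:=Y\,\mathcal D\Big(\frac{W}{AC}\Big)=\delta\,\Omega+Y\,\mathcal DL.
\end{equation}
The last expression shows that $\Pi$ is a polynomial. The coefficients of $\mathcal D$ have degree $s-\mu$, while $\deg Y=M+\mu$ and $W/(AC)=O(|x|^{-M})$ at infinity. Hence $\deg\Pi\le s$. Also $\deg\Omega\le s$.

On the unit circle, $|\Pi|^{2}-|\Omega|^{2}$ is thus a trigonometric polynomial of degree at most $s$. By \eqref{Pidef}, it vanishes at the $M+\mu$ distinct roots of $Y$. In each case the hypothesis says that $M+\mu>2s$. We conclude that $|\Pi|=|\Omega|$ on the whole unit circle.

Let $d$ be the coefficient of $h$ in $\mathcal Dh$, so that $d=f_{10}$ in case (i) and $d=f_{10}f_{01}g_{11}$ in case (ii). There is a root $\xi$ of $f$ with $d(\xi)\ne0$. Indeed, the roots of $f$ and $g$ have order prime to $p$, so $f_{10}$ vanishes at no root of $f$, and neither does $g_{11}$ in case (ii). If $f_{01}$ vanished at every root of $f$ in case (ii), then $f$ would be a polynomial in $x^{q}$. But the coefficient of $x$ in $f$ is $\pm1$, since $n/p$ is squarefree.

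The other coefficients of $\mathcal D$ are divisible by $f$. So at $x=\xi$ we have
\[
\mathcal DL=dL,\qquad \Omega=dg,\qquad \Pi=dg\,(\delta+LC)=dgE.
\]
If $g\ne f$, then $g(\xi)\ne0$, and $|\Pi(\xi)|=|\Omega(\xi)|$ gives $|E(\xi)|=1$. If $g=f$, then we are in case (ii) because $n\ne m$, and $\Omega$ is identically zero. Then so are $\Pi$ and $\mathcal DL$. Hence $L(\xi)=0$ and $E(\xi)=\delta(\xi)$. As $\xi$ is now a root of $Y$, we again have $|E(\xi)|=1$.
\end{proof}

Next we check that the two criteria leave no gap.

\begin{lemma}\label{squarefreelem}
Suppose that $n$ is squarefree, that $N>120$, and that $B_{v}(\zeta_{n})$ and $B_{v}(\zeta_{m})$ are roots of unity. Let $p$ be the largest prime factor of $n$. Then $p\ge11$ and $f\mid ST$.
\end{lemma}

\begin{proof}
Every prime factor of $n$ or $m$ is admissible for it, and $p\ge11$ because $\phi(210)=48$. By Lemma~\ref{oneprimelem}, we may assume $M\ge(p-6)\nu$. Since $N=(p-1)\nu$, this gives $M\ge5\nu$ and $M\ge N/2>60$.

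If $p\mid m$, take $q=p$. Then $\mu\le M/10$, and Lemma~\ref{twoprimelem}~(i) applies. If $p\nmid m$ and $q^{2}\mid m$ for some prime $q$, then $\mu=0$, and Lemma~\ref{twoprimelem}~(ii) applies.

In the remaining case, $m$ is squarefree and its largest prime factor $q$ satisfies $q\ge11$ and $q\ne p$. Here $M=(q-1)\mu$, and we need $4\nu+3\mu<M$. If $p\ge13$, this follows from $4/7+3/10<1$. If $p=11$ and $q\ge17$, it follows from $4/5+3/16<1$. Finally, let $p=11$ and $q=13$. Then $n/11$ and $m/13$ divide $210$, so $\nu,\mu\in\{1,2,4,6,8,12,24,48\}$. From $N>120$ we get $\nu\in\{24,48\}$, and then $12\mu\ge5\nu$ forces $\mu\ge\nu/2$. Thus $4\nu+3\mu\le11\mu<M$.
\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{sec:main}

Assume that the theorem is false, and choose a counterexample with $N>M$ and $N$ minimal. By Lemma~\ref{smalllem}, $N>120$. The polynomial $F$ is monic with $F(0)=2$, so it has a monic irreducible non-cyclotomic factor $v$ with $v(0)=\pm1$. As $F$ has no root in $[0,\infty)$, we have $v(0)=1$. The cofactor $u=F/v$ is monic with $u(0)=2$, so it is non-reciprocal. The factor $v$ is also non-reciprocal, since otherwise it would divide $\widetilde F-F=(x^{k}-1)C$ (compare \cite[Lemma~3.1]{fms}). We keep this factorization throughout the section.

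\begin{lemma}\label{notunitslem}
The number $\gcd(n,m)$ is squarefree, and $B_{v}(\zeta_{n})$ and $B_{v}(\zeta_{m})$ are not both units.
\end{lemma}

\begin{proof}
If $p^{2}\mid\gcd(n,m)$, then $F(x)=F_{1}(x^{p})$ with $F_{1}=\Phi_{n/p}+\Phi_{m/p}$. By minimality, the non-cyclotomic part $h$ of $F_{1}$ is irreducible. A root of $h$ has norm $\pm2$, so $h(x^{p})$ is irreducible by Lemma~\ref{classicallem}~(ii). This is impossible, as $h(x^{p})$ is the non-cyclotomic part of $F$.

Now assume that $B_{v}(\zeta_{n})$ and $B_{v}(\zeta_{m})$ are units. They are then roots of unity, and by \eqref{BuBv} so are $B_{u}(\zeta_{n})$ and $B_{u}(\zeta_{m})$. Let $p$ be a prime with $p^{2}\mid n$ if there is one, and the largest prime factor of $n$ otherwise. Then $f\mid ST$, trivially or by Lemma~\ref{squarefreelem}. By Lemma~\ref{trinomiallem}, $u$ or $v$ is $p$-degenerate, which contradicts Lemma~\ref{nondeglem}.
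\end{proof}

The numbers $v(\zeta_{n})$ and $v(\zeta_{m})$ divide $C(\zeta_{n})$ and $A(\zeta_{m})$, respectively. So Lemma~\ref{notunitslem} and Lemma~\ref{classicallem}~(i) already give a contradiction unless
\[
\text{$m$ is squarefree and $n/m$ is a power of a prime $\ell$.}
\]
The rest of the section deals with this case. Put $e=N/M\ge2$ and $\lambda=B_{v}(\zeta_{n})$. The number $\lambda$ is a unit at every prime not above $\ell$. If an automorphism $\sigma$ of $\Q(\zeta_{n})$ fixes the fractional ideal $(\lambda)$, then $\sigma\lambda/\lambda$ is a root of unity by Kronecker's theorem. We use this several times.

\begin{lemma}\label{shapelem}
Either $\ell$ is odd and $n=\ell m$ is squarefree, or else $\ell=2$, $4\ediv n$ and $\sigma\lambda/\lambda=\pm i$, where $\sigma\zeta_{n}=-\zeta_{n}$.
\end{lemma}

\begin{proof}
If $\ell^{2}\nmid n$, then the first alternative holds, since $N>M$. Suppose $\ell^{2}\mid n$.

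Neither $u$ nor $v$ is $\ell$-degenerate. Otherwise the reduced part $w$ of one of them is a polynomial in $x^{\ell}$, and hence an $\ell$th power modulo $\ell$. Since $F\equiv C(1+C^{e-1})\pmod\ell$ and $m$ is squarefree, each root of $C$ in $\overline{\mathbb F}_{\ell}$ has multiplicity $1$ or $\ell-1$ in $F$. So $w$ and $C$ are coprime modulo $\ell$. Both $\zeta_{n}$ and $\zeta_{m}$ reduce to roots of $C$ at every prime above $\ell$. Hence $w(\zeta_{n})$ and $w(\zeta_{m})$ are units, contrary to Lemma~\ref{nondeglem}.

By Lemma~\ref{trinomiallem}, it follows that $\ell$ is not admissible for $n$. The automorphism $\sigma$ with $\sigma\zeta_{n}=\zeta_{\ell}\zeta_{n}$ generates the Galois group of $\Q(\zeta_{n})$ over $\Q(\zeta_{n}^{\ell})$ and fixes every prime above $\ell$. So $\kappa=\sigma\lambda/\lambda$ is a root of unity of relative norm $1$. We cannot have $\kappa=\zeta_{\ell}^{a}$, for then $\sigma$ would fix $\zeta_{n}^{-a}\lambda$. Thus $\kappa^{\ell}\ne1$. For odd $\ell$, the relative norm of $\kappa$ is $\kappa^{\ell}$, so we must have $\ell=2$. Then $\kappa=\zeta_{n}^{j}$ has relative norm $(-1)^{j}\kappa^{2}$. Hence $j$ is odd and $\kappa=\pm i$, which forces $4\ediv n$.
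\end{proof}

In both cases of Lemma~\ref{shapelem}, $\ell$ is unramified in $\Q(\zeta_{m})$, and the primes above $\ell$ are totally ramified in $\Q(\zeta_{n})/\Q(\zeta_{m})$. Let $\zeta'$ be the primitive $m$th root of unity for which the order of $\zeta_{n}/\zeta'$ is a power of $\ell$. The numbers $F(\zeta_{n})=C(\zeta_{n})$ and $F(\zeta')=A(\zeta')$ lie in every prime above $\ell$ and have norm $\pm\ell^{M}$. So each generates the product of the primes above $\ell$ in its own field. Consequently, at each such prime, the values of $v$ and $\widetilde v$ at $\zeta_{n}$ and at $\zeta'$ have valuation $0$ or $1$.

For a prime $\fl$ of $\Q(\zeta_{n})$ above $\ell$, let $s(\fl)\in\{0,1,-1\}$ be the valuation of $\lambda$ at $\fl$. Since $\zeta_{n}\equiv\zeta'\pmod\fl$, this is also the valuation of $B_{v}(\zeta')$ at the prime of $\Q(\zeta_{m})$ below $\fl$. By Lemma~\ref{notunitslem}, some $s(\fl)$ is non-zero.

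Although $\lambda$ is not a root of unity, we can still find an admissible prime. For this we need a fact about small cyclotomic integers. These were studied by Cassels \cite{cassels}, whose classification was made explicit in \cite{bajpai}. We prove directly the little that we use.

\begin{lemma}\label{casselslem}
Let $\ell\in\{2,3\}$. Let $m$ be squarefree with $\phi(m)>60$, and with $3\nmid m$ if $\ell=3$. If $\alpha\in\Z[\zeta_{m}]$ and $\alpha\overline\alpha=\ell$, then there is a prime $p\ge7$ dividing $m$ such that $\alpha$ is a unit times an element of $\Q(\zeta_{m/p})$.
\end{lemma}

\begin{proof}
Let $p\ge11$ be the largest prime factor of $m$. Write $\alpha=\sum_{j\bmod p}\alpha_{j}\zeta_{p}^{j}$ with $\alpha_{j}\in\Z[\zeta_{m/p}]$. After subtracting the same number from every $\alpha_{j}$, we may assume that no value occurs among them more often than $0$. Let $t$ be the number of non-zero $\alpha_{j}$. Taking the trace of $\alpha\overline\alpha$ to $\Q(\zeta_{m/p})$ gives
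\begin{equation}\label{casselseq}
\sum_{0\le i<j<p}|\alpha_{i}-\alpha_{j}|^{2}=\ell(p-1).
\end{equation}
The conjugates of a non-zero term on the left have average at least $1$, by the inequality of arithmetic and geometric means. So at most $3(p-1)$ pairs $i<j$ have $\alpha_{i}\ne\alpha_{j}$.

Assume that the non-zero $\alpha_{j}$ are not all equal. If $t\ge p-3$, there are at least $p(p-3)/2$ such pairs. If $4\le t\le p-4$, there are at least $t(p-t)+t-1\ge4p-13$. Both bounds exceed $3(p-1)$, so $t\in\{2,3\}$. Now $\ell=\sum_{d}\rho_{d}\zeta_{p}^{d}$ with $\rho_{d}=\sum_{j}\alpha_{j+d}\overline{\alpha_{j}}$, and hence $\rho_{1}=\cdots=\rho_{p-1}$. At most six of these are non-zero, so all vanish. But in a set of two or three residues modulo $p$, some non-zero difference $d$ occurs exactly once, and then $\rho_{d}\ne0$. This is a contradiction.

Therefore $\alpha=\alpha'\theta$, where $\alpha'\in\Z[\zeta_{m/p}]$ and $\theta$ is a sum of $t\le(p-1)/2$ distinct powers of $\zeta_{p}$. Since $\Q(\zeta_{p})\cap\Q(\zeta_{m/p})=\Q$, the numbers $|\alpha'|^{2}$ and $|\theta|^{2}$ are rational integers with product $\ell$. If $|\theta|^{2}=1$, we are done. Otherwise $|\alpha'|^{2}=1$, and \eqref{casselseq} reads $t(p-t)=\ell(p-1)$. This requires $t\ge\ell+1$, so $(\ell+1)(p-\ell-1)\le\ell(p-1)$, that is, $p\le\ell^{2}+\ell+1$. Hence $\ell=3$ and $p\le13$. As $\phi(10p)\le48$ and $3\nmid m$, the number $m$ has another prime factor $p'\ge7$. Since $\alpha'$ is a unit and $\theta\in\Q(\zeta_{m/p'})$, the prime $p'$ has the required property.
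\end{proof}

\begin{lemma}\label{goodprimelem}
We have $s(\fl)=\pm1$ for every $\fl$, and $e\in\{2,6\}$. Moreover, some prime $p\ge e+5$ is admissible for both $n$ and $m$.
\end{lemma}

\begin{proof}
We prove the first two assertions and, along with them, find a prime $p\ge e+5$ dividing $m$ such that the ideal $(\lambda)$ is fixed by $G_{p}=\operatorname{Gal}(\Q(\zeta_{n})/\Q(\zeta_{n}^{p}))$. Let $\sigma$ generate the Galois group of $\Q(\zeta_{n})$ over $\Q(\zeta_{m})$, and let $\kappa$ be the root of unity $\sigma\lambda/\lambda$.

Suppose $\ell=2$. Then $e=2$ and $\kappa=\pm i$. The number $\alpha=(1+\kappa)\lambda$ is fixed by $\sigma$, so its valuations $1+s(\fl)$ are even. Hence $s(\fl)=\pm1$, $\alpha\in\Z[\zeta_{m}]$ and $\alpha\overline\alpha=2$. Since $M=N/2>60$, Lemma~\ref{casselslem} supplies $p$.

Suppose $\ell$ is odd, so that $e=\ell-1$ and $\sigma\zeta_{\ell}=\zeta_{\ell}^{r}$ for a primitive root $r$ modulo $\ell$. At each $\fl$, the map $\sigma$ acts trivially on the residue field, and the uniformizer $1-\zeta_{\ell}$ satisfies $\sigma(1-\zeta_{\ell})/(1-\zeta_{\ell})\equiv r$. Writing $\kappa=\kappa_{0}\zeta_{\ell}^{j}$ with $\kappa_{0}$ of order prime to $\ell$, we obtain
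\begin{equation}\label{kappaeq}
\kappa_{0}\equiv r^{s(\fl)}\pmod\fl.
\end{equation}
Reduction modulo $\fl$ preserves the order of $\kappa_{0}$. Since some $s(\fl)$ is non-zero, this order is $\ell-1$, and then $s(\fl)=\pm1$ for every $\fl$. As $\fl$ varies, the residue of $\kappa_{0}$ runs through all primitive roots modulo $\ell$. So $\phi(\ell-1)\le2$ and $\ell\in\{3,5,7\}$. We cannot have $\ell=5$, because $i\notin\Q(\zeta_{n})$ for squarefree $n$.

If $\ell=3$, then $\kappa=-\zeta_{3}^{j}$, and $\alpha=\sqrt{-3}\,\zeta_{3}^{-j}\lambda$ is fixed by $\sigma$. Thus $\alpha\in\Z[\zeta_{m}]$ and $\alpha\overline\alpha=3$, and Lemma~\ref{casselslem} again supplies $p$. If $\ell=7$, then \eqref{kappaeq} shows that $s(\fl)$ depends only on the prime of $\Q(\kappa_{0})=\Q(\zeta_{3})$ below $\fl$. Since $M>20$ and $7\nmid m$, some prime $p\ge11$ divides $m$. The group $G_{p}$ fixes $\zeta_{3}$, so it fixes $(\lambda)$.

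It remains to show that $p$ is admissible. Note that $p\ne\ell$, so $p\ediv n$. Let $\tau$ generate $G_{p}$, which is the inertia group of each prime above $p$. The root of unity $\tau\lambda/\lambda$ is congruent to $1$ modulo these primes, so it is a power of $\zeta_{p}$. As $\tau\zeta_{n}/\zeta_{n}$ is a primitive $p$th root of unity, $\tau$ fixes $\zeta_{n}^{-a}\lambda$ for some $a$. Thus $p$ is admissible for $n$. The valuations of $B_{v}(\zeta')$ are also given by $s$, so $\tau$ fixes the ideal that it generates, and the same argument shows that $p$ is admissible for $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Take $p$ as in Lemma~\ref{goodprimelem}, and put $q=p$. Then $\nu=e\mu$ and $M=(p-1)\mu$. If $e=2$, we have $2\nu+\mu=5\mu<M$. If $e=6$, we have $M<(p-6)\nu$. So $f\mid ST$ by Lemma~\ref{twoprimelem}~(i) or Lemma~\ref{oneprimelem}. By Lemma~\ref{trinomiallem}, the reduced part $w$ of either $u$ or $v$ is a polynomial in $x^{p}$. We bound its degree in two ways.

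By \eqref{BuBv}, $B_{w}(\zeta_{n})$ is a root of unity times $\lambda^{\pm1}$, so it is a unit at no prime above $\ell$. Hence $w\widetilde w$ vanishes at every root of $C$ in $\overline{\mathbb F}_{\ell}$. Being a polynomial in $x^{p}$, it vanishes at all $p\mu$ distinct roots of $Y$ there. It is non-zero modulo $\ell$ because $w$ is monic. Therefore
\[
2\deg w\ge p\mu.
\]

Next put $\psi=f/g$, so that $C/A=\psi Y/X$. We have $C/A\equiv-1\pmod w$ and $x^{k}C/A\equiv-1\pmod{\widetilde w}$. Replacing $x$ by $\omega^{j}x$ gives
\[
\psi(\omega^{j}x)\equiv\psi(x)\pmod w
\qquad\text{and}\qquad
\psi(\omega^{j}x)\equiv\omega^{-kj}\psi(x)\pmod{\widetilde w}.
\]
So the coprime polynomials $w$ and $\widetilde w$ both divide the numerator of
\[
\psi(x)-(1+\omega^{k})\,\psi(\omega x)+\omega^{k}\,\psi(\omega^{2}x).
\]
This function is non-zero, as it has poles at the roots of $g$, and its numerator has degree at most $\nu+2\mu$. Therefore $2\deg w\le(e+2)\mu$. The two bounds give $p\le e+2$, whereas $p\ge e+5$. This contradiction proves the theorem.
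\end{proof}

\section{The proof of Theorem~\ref{equalthm}}\label{sec:equal}

The case $n=m$ is trivial. Assume that the theorem fails for some $n\ne m$, with $N=M$ minimal. Now $k=0$ and $\widetilde F=F$, so the non-cyclotomic part of $F$ is reciprocal. Lemma~\ref{smalllem} therefore gives $N>120$. Write $F=uv$, where $v\in\Z[x]$ is irreducible and non-reciprocal. Both $v$ and $\widetilde v$ divide $F$, so $2\deg v\le N$.

The numbers $v(\zeta_{n})$ and $v(\zeta_{m})$ are units. This is clear if $A$ and $C$ have resultant $\pm1$. Otherwise $\{n,m\}=\{r,2r\}$ with $r$ odd, and the resultant is $\pm2^{N}$. In that case $F/2$ lies in $\Z[x]$, is divisible by $v$, and takes unit values at $\zeta_{n}$ and $\zeta_{m}$.

If $p\mid n$, and $p\ge7$ or $p^{2}\mid n$, then $v$ is not $p$-degenerate. This follows from Lemma~\ref{nondeglem} unless $p^{2}\mid\gcd(n,m)$. In that event it follows from minimality, since $v=v_{1}(x^{p})$ would give an irreducible non-reciprocal factor $v_{1}$ of $\Phi_{n/p}+\Phi_{m/p}$. The same statement holds with $n$ and $m$ interchanged.

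Suppose first that one of $n$ and $m$ is squarefree, say $n$, and let $p$ be its largest prime factor. Lemma~\ref{squarefreelem} gives $p\ge11$ and $f\mid ST$. From $\widetilde u\widetilde v=uv$, \eqref{betagamma} and \eqref{STdef}, we obtain
\[
\widetilde v\,AT=u\,(v-\gamma\widetilde v)\equiv-\gamma u\,AS\pmod X.
\]
Let $\xi$ be a root of $f$. Then $u(\xi)\ne0$, because $F(\xi)\equiv F(\omega\xi)\pmod{1-\omega}$ and $F(\omega\xi)$ divides $2$. So $T(\xi)=0$ implies $S(\xi)=0$, and $f\mid S$ in any case. Thus $\widetilde v\equiv\beta v\pmod X$, and $X$ divides the non-zero polynomial $H(v,p,a)$ of \eqref{Hdef}. This is impossible, as $2\deg v\le N<\deg X$.

Suppose now that $p^{2}\mid n$ and $q^{2}\mid m$ for some primes $p$ and $q$. Write $B_{v}(\zeta_{n})=\pm\zeta_{n}^{a}$ and $B_{v}(\zeta_{m})=\pm\zeta_{m}^{b}$. The polynomials $H(v,p,a)$ and $H(v,q,b)$ are non-zero multiples of $A$ and $C$, respectively, of degree at most $N$. Comparing constant terms, with $c=v(0)\widetilde v(0)$, gives
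\[
H(v,p,a)=c\,(1-\omega^{a})A
\qquad\text{and}\qquad
H(v,q,b)=c\,(1-\eta^{b})C.
\]
In particular, $\omega^{a}\ne1$ and $\eta^{b}\ne1$. Since $v$ divides $A+C$ and is prime to $\widetilde v$, it divides
\[
\frac{v(\omega x)}{\omega^{-a}-1}+\frac{v(\eta x)}{\eta^{-b}-1}.
\]
The quotient is a constant, which we find by setting $x=0$. Hence every exponent $j$ occurring in $v$ satisfies
\[
\frac{\omega^{j}-1}{\omega^{-a}-1}+\frac{\eta^{j}-1}{\eta^{-b}-1}=0.
\]
As $v$ is not $p$-degenerate, we can choose $j$ with $p\nmid j$. If $p=q$, we get $\omega^{-a}+\omega^{-b}=2$, which is false. If $p\ne q$, the two fractions are units lying in $\Q(\omega)\cap\Q(\eta)=\Q$, so one of them is $-1$. Then $\omega^{j}+\omega^{-a}=2$ or $\eta^{j}+\eta^{-b}=2$, which is also false. This proves Theorem~\ref{equalthm}. \qed

\section{Concluding remarks}\label{sec:end}

What is left of Conjecture~\ref{nicolconj} is to exclude two non-cyclotomic \textit{reciprocal} factors when $\phi(n)=\phi(m)$. Our method gives no information about such a factor $w$, because $B_{w}$ is constant. For a prime $q\ge5$, the identity
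\[
(x^{4}+x^{2}+1)\big(\Phi_{3q}(x)+\Phi_{6q}(x)\big)=2\,(x^{2q+2}+x^{2q}-x^{q+1}+x^{2}+1)
\]
shows that this part of the conjecture includes a question about sparse reciprocal polynomials. We have also left aside the conjecture on $\Phi_{n}(x)\Phi_{m}(x)+1$ proposed in \cite{fms}. The factors of that polynomial are again units at $\zeta_{n}$ and $\zeta_{m}$, but its degree $\phi(n)+\phi(m)$ is too large for the counts made here.

\end{document}
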